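\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{thmmain}{Theorem}
\renewcommand{\thethmmain}{\Alph{thmmain}}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\rk}{\operatorname{\mathbf{R}}}
\newcommand{\crk}{\operatorname{\mathbf{cR}}}
\newcommand{\brk}{\operatorname{\underline{\mathbf{R}}}}
\newcommand{\per}{\operatorname{perm}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\MM}[1]{M_{\langle #1\rangle}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}

\title[Matrix multiplication and the $5\times5$ permanent]
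{The rank of $2\times 2$ by $2\times m$ matrix multiplication is $\lceil 7m/2\rceil$,
and the border rank of the $5\times 5$ permanent is sixteen}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, over every field and for every $m$, multiplying a $2\times2$ matrix by a $2\times m$ matrix has tensor rank exactly $\lceil 7m/2\rceil$. Hopcroft and Kerr obtained this in 1971 over the field with two elements. Over general fields it was known for $m\le 4$. We also prove that the $5\times5$ permanent tensor has border rank $16$ in characteristic zero, which answers a question of Han and Song. Neither proof uses a computer.
\end{abstract}
\maketitle

\section{Introduction}
Fix a field $\Bbbk$ and a tensor $T$ over $\Bbbk$. Its \emph{rank} $\rk(T)$ is the least number of simple tensors that add up to $T$. Its \emph{border rank} $\brk(T)$ is the least $r$ for which every polynomial vanishing on the tensors of rank at most $r$ also vanishes at $T$. Its \emph{cactus rank} $\crk(T)$ is the least length of a finite subscheme of the Segre variety whose linear span contains $T$. Both $\brk(T)$ and $\crk(T)$ are at most $\rk(T)$. Exact values are scarce, even for the basic tensors of complexity theory. We treat two of these tensors, which appear at the beginning and at the end of the paper of Han and Song \cite{HS26}.

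The first is the tensor $\MM{l,n,m}$ of the product
\[
\Mat_{l\times n}\times\Mat_{n\times m}\to\Mat_{l\times m},\qquad (X,Y)\mapsto XY.
\]
Its rank counts the multiplications in an optimal bilinear algorithm, and is symmetric in $l,n,m$. In 1969, Strassen \cite{Str69} found that $\rk(\MM{2,2,2})\le7$. Applying his algorithm to the columns of $Y$ in pairs, with four multiplications for a leftover column, gives
\begin{equation}\label{eq:upper}
\rk(\MM{2,2,m})\le\lceil 7m/2\rceil .
\end{equation}
In 1971, Hopcroft and Kerr \cite{HK71} proved that equality holds over $\mathbb{F}_2$. Over an arbitrary field, equality was proved for $m=2$ by Winograd \cite{Win71} in 1971, for $m=3$ by Alekseyev \cite{Ale85} in 1985, and for $m=4$ by Alekseev and Smirnov \cite{AS13} in 2013. For larger $m$, the best bound valid over all fields that we are aware of is
\[
\rk(\MM{2,2,m})\ge 3m+2,
\]
due to Alekseev \cite{Ale15}. Thus both the value at $m=5$ and the leading coefficient were undetermined over $\mathbb{C}$. The closest recent results concern the neighboring formats. In 2026, Yang \cite{Yan26} and Tsyganov, Parkina, Samsonov, and Rakhuba \cite{TPSR26} obtained $\rk(\MM{3,2,m})>24m/5$, which is sharp for $3\le m\le6$. Yang also gave new bounds for $\MM{l,2,m}$ with $l\ge4$.

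The second is the permanent tensor
\[
\per_n=\sum_{\sigma\in\mathfrak S_n}e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(n)}\in(\Bbbk^n)^{\otimes n},
\]
which we consider in characteristic zero. Fischer's formula \cite{Fis94}
\begin{equation}\label{eq:fischer}
\per_n=2^{1-n}\sum_{\delta\in\{1\}\times\{\pm1\}^{n-1}}\delta_1\cdots\delta_n\;\delta^{\otimes n}
\end{equation}
has $2^{n-1}$ terms. In 2025, Han, Ju, and Kim \cite{HJK25} obtained $\brk(\per_4)=8$ and $\brk(\per_5)\ge15$. In 2026, Han and Song \cite{HS26} proved $\rk(\per_5)=16$ by a computer calculation and asked whether the border rank is $16$ too. Since then, Han, Ju, Kim, Kim, and Sim \cite{HJKKS26} have shown that $\crk(\per_n)=\rk(\per_n)=2^{n-1}$ over $\mathbb{C}$ for all $n$. This leaves the border rank open, because it can be smaller than the cactus rank.

Our results are the following.

\begin{thmintro}\label{thm:A}
Over every field and for every $m\ge1$,
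\[
\crk(\MM{2,2,m})=\rk(\MM{2,2,m})=\lceil 7m/2\rceil .
\]
\end{thmintro}

\begin{thmintro}\label{thm:B}
Over every field of characteristic zero, $\brk(\per_5)=16$.
\end{thmintro}

Theorem~\ref{thm:A} gives $\rk(\MM{2,2,5})=18$, and it implies that $k$ independent products of $2\times2$ matrices need exactly $7k$ multiplications (Corollary~\ref{cor:sum}). As far as we know, it is the first determination of $\rk(\MM{l,n,m})$ over $\mathbb{C}$ for infinitely many formats with $l,n,m\ge2$. Theorem~\ref{thm:B} answers the question of Han and Song for $n=5$ and implies their main theorem. We do not settle their question for $n\ge6$.

\section{Decompositions as commutative algebras}
Flattenings cannot prove Theorem~\ref{thm:A}. They bound the border rank, and the inequality $\brk(\MM{2,2,3})\le10$ of Bini, Capovani, Romani, and Lotti \cite{BCRL79} gives $\brk(\MM{2,2,m})\le\lceil10m/3\rceil$ over $\mathbb{C}$. We instead regard the terms of a decomposition as the points of a finite scheme, and use linear forms that are invertible on it. This device goes back to Ranestad and Schreyer \cite{RS11}, and it is also the basis of \cite{HJKKS26}.

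A \emph{realization} of $\MM{2,2,m}$ consists of a finite-dimensional commutative $\Bbbk$-algebra $R$ with $1$ and linear maps
\[
f:\Mat_{2\times2}\to R,\qquad g:\Mat_{2\times m}\to R,\qquad \pi:R\to\Mat_{2\times m}
\]
such that no maximal ideal of $R$ contains the image of $f$, and
\begin{equation}\label{eq:real}
\pi\big(f(X)g(Y)\big)=XY\qquad\text{for all }X,Y.
\end{equation}

\begin{lemma}\label{lem:real}
If $r$ is the rank or the cactus rank of $\MM{2,2,m}$, then there is a realization with $\dim R=r$.
\end{lemma}
\begin{proof}
A shortest decomposition reads $XY=\sum_{i=1}^rf_i(X)g_i(Y)W_i$, with nonzero linear forms $f_i,g_i$. Take $R=\Bbbk^r$ with the coordinatewise product, $f=(f_i)_i$, $g=(g_i)_i$, and $\pi(z)=\sum_iz_iW_i$.

For the cactus rank, let $R$ be the coordinate ring of a scheme of length $r$ whose span contains the tensor. Line bundles on a finite scheme are trivial. Hence the linear forms of the three factors restrict to linear maps $f,g,h$ with values in $R$, and none of the three images lies in a maximal ideal. The span condition provides a functional $\lambda$ on $R$ with $\operatorname{tr}(XYZ)=\lambda(f(X)g(Y)h(Z))$ for all $X$, $Y$, and $Z\in\Mat_{m\times2}$. Define $\pi$ by $\operatorname{tr}(\pi(z)Z)=\lambda(z\,h(Z))$.
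\end{proof}

We write $E_{ij}$ for the matrix units of $\Mat_{2\times2}$.

\begin{lemma}\label{lem:units}
Let $\Bbbk$ be algebraically closed. Any realization can be modified, with $R$ unchanged, so that $f(E_{11})$ and $f(E_{12})$ are units.
\end{lemma}
\begin{proof}
For $P,H\in\GL_2$, the maps $X\mapsto f(PXH)$, $Y\mapsto g(H^{-1}Y)$, and $z\mapsto P^{-1}\pi(z)$ form another realization. Let $\mathfrak m$ be a maximal ideal of $R$, so that $f\bmod\mathfrak m$ is a nonzero linear form on $\Mat_{2\times2}$. For fixed $j$, the matrices $PE_{1j}H$ are all the matrices of rank one, and these span $\Mat_{2\times2}$. Hence $f(PE_{1j}H)\notin\mathfrak m$ on a nonempty open subset of $\GL_2\times\GL_2$. This variety is irreducible and there are finitely many pairs $(\mathfrak m,j)$, so these open subsets have a common point.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}
We generate $R$ from multiples of $\ker\pi$ in two ways. The determinant of the matrix $(f(E_{ij}))$ contributes extra generators in the first way, and equally many extra relations in the second. Its contribution cancels when the two resulting inequalities are added.

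\begin{thmmain}
Over every field and for every $m\ge1$,
\[
\crk(\MM{2,2,m})=\rk(\MM{2,2,m})=\lceil 7m/2\rceil .
\]
\end{thmmain}
\begin{proof}
The upper bound is \eqref{eq:upper}. Extending the field increases neither the rank nor the cactus rank, so for the lower bound let $\Bbbk$ be algebraically closed. By Lemma~\ref{lem:real}, it suffices to prove $r\ge7m/2$ for a realization with $\dim R=r$. Put
\[
a=f(E_{11}),\quad b=f(E_{12}),\quad c=f(E_{21}),\quad d=f(E_{22}),\quad \Delta=ad-bc.
\]
By Lemma~\ref{lem:units}, we can take $a$ and $b$ to be units. For a row vector $v\in\Bbbk^m$, put $p(v)=g\binom v0$ and $q(v)=g\binom0v$. Then \eqref{eq:real} says that
\begin{equation}\label{eq:table}
\begin{gathered}
\pi(a\,p(v))=\pi(b\,q(v))=\binom v0,\qquad
\pi(c\,p(v))=\pi(d\,q(v))=\binom0v,\\
\pi(b\,p(v))=\pi(d\,p(v))=\pi(a\,q(v))=\pi(c\,q(v))=0.
\end{gathered}
\end{equation}
In particular, $p$ and $q$ are injective and $\pi$ is surjective. Set
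\[
K=\ker\pi,\qquad U=q(\Bbbk^m),\qquad e=\dim(\Delta U).
\]
By \eqref{eq:table}, we have
\begin{equation}\label{eq:basic}
\dim K=r-2m,\qquad aU+cU\subseteq K,\qquad R=K+bU+dU.
\end{equation}

\medskip\noindent\textbf{Step 1: generators.}
Multiplying the last identity of \eqref{eq:basic} by the unit $a$ gives
\begin{equation}\label{eq:span}
R=aK+b(aU)+d(aU).
\end{equation}
Here $b(aU)\subseteq bK$. For $u\in U$ we also have $d(au)=b(cu)+\Delta u$, which lies in $bK+\Delta U$. Therefore $R=aK+bK+\Delta U$, and
\begin{equation}\label{eq:first}
r\le 2(r-2m)+e.
\end{equation}

\medskip\noindent\textbf{Step 2: relations.}
Consider the linear map
\[
\mu:K^{4}\to R,\qquad (z_1,z_2,z_3,z_4)\mapsto az_1+bz_2+cz_3+dz_4.
\]
It is surjective by \eqref{eq:span}, since $aU\subseteq K$. For $v\in\Bbbk^m$, define
\begin{align*}
\sigma_1(v)&=\big(c\,q(v),\ 0,\ -a\,q(v),\ 0\big),\\
\sigma_2(v)&=\big(0,\ d\,p(v),\ 0,\ -b\,p(v)\big),\\
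\sigma_3(v)&=\big(c\,p(v)-d\,q(v),\ -c\,q(v),\ b\,q(v)-a\,p(v),\ a\,q(v)\big).
\end{align*}
All twelve entries lie in $K$ by \eqref{eq:table}. Since $R$ is commutative, $\mu\sigma_1=\mu\sigma_2=0$ and
\[
\mu\sigma_3(v)=(ac-ca)\,p(v)+(-ad-bc+cb+da)\,q(v)=0.
\]

Let $C\subseteq\Bbbk^m$ be a complement to the kernel of $v\mapsto\Delta q(v)$, so that $\dim C=e$. We claim that the map
\[
\Bbbk^m\oplus\Bbbk^m\oplus C\to\ker\mu,\qquad
(v_1,v_2,v_3)\mapsto\sigma_1(v_1)+\sigma_2(v_2)+\sigma_3(v_3)
\]
is injective. Suppose that $(v_1,v_2,v_3)$ maps to zero. The second and fourth coordinates give
\[
c\,q(v_3)=d\,p(v_2),\qquad a\,q(v_3)=b\,p(v_2).
\]
Hence $\Delta q(v_3)=(db-bd)\,p(v_2)=0$, and $v_3=0$ by the choice of $C$. Then $b\,p(v_2)=0$, so $v_2=0$ because $b$ is a unit. The third coordinate now gives $a\,q(v_1)=0$, so $v_1=0$. This proves the claim. Thus $\dim\ker\mu\ge2m+e$, and
\begin{equation}\label{eq:second}
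r\le4(r-2m)-2m-e.
\end{equation}

\medskip
The sum of \eqref{eq:first} and \eqref{eq:second} is $2r\le6r-14m$, that is, $r\ge7m/2$.
\end{proof}

The next statement was known for $k=2$ over $\mathbb{C}$ by the work of Rupniewski \cite{Rup24}.

\begin{corollary}\label{cor:sum}
Over every field, the direct sum of $k$ copies of $\MM{2,2,2}$ has rank $7k$.
\end{corollary}
\begin{proof}
Strassen's algorithm gives the upper bound. An algorithm for the products $X_1Y_1,\dots,X_kY_k$ becomes one for $\MM{2,2,2k}$ on setting $X_1=\dots=X_k$, so Theorem~\ref{thm:A} gives the lower bound.
\end{proof}

\section{On the border rank of $\per_5$}
In this section $\Bbbk$ is algebraically closed of characteristic zero. Let $V=\Bbbk^5$, let $\PP=\PP^4$ be the space of lines in $V$, and let $Q=(V\otimes\OO)/\OO(-1)$. Then $\bigwedge^4Q\cong\OO(1)$ and $(\bigwedge^iQ)^*(1)\cong\bigwedge^{4-i}Q$.

We use the vector bundle method of Landsberg and Ottaviani \cite{LO13}. Let $\EE$ be a bundle of rank $\rho$ on the product of five copies of $\PP$, and put $\EE'=\EE^*(1,1,1,1,1)$. A tensor $T\in V^{\otimes5}$ is a functional on $H^0(\OO(1,1,1,1,1))$, so it defines a bilinear form
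\[
\beta_T:H^0(\EE)\times H^0(\EE')\to\Bbbk .
\]
If $T$ is simple and nonzero, then $\beta_T$ is pulled back from a perfect pairing of the fibers at the point $[T]$. Since $\beta_T$ is linear in $T$, it follows that
\begin{equation}\label{eq:LO}
\rank\beta_T\le\rho\cdot\brk(T).
\end{equation}
The higher-order Koszul flattening of \cite{HJK25,HS26} corresponds to
\[
\OO\boxtimes Q\boxtimes{\textstyle\bigwedge^2}Q\boxtimes Q^*(1)\boxtimes\OO(1).
\]
We replace $Q$ in the fourth factor by a general Steiner bundle of slightly larger slope. The aim is to bring the restriction to the diagonal closer to an Ulrich bundle for $(\PP,\OO(2))$ in the sense of \cite{ES03}; compare Oeding's Young flattenings for monomials \cite{Oed16}.

Put $N=Q\otimes\bigwedge^2Q=S_{2,1}Q\oplus\bigwedge^3Q$, where $S_{2,1}$ is a Schur functor. By Bott's theorem \cite[\S4.1]{Wey03}, each twist of either summand has at most one nonzero cohomology group, which is an irreducible $\operatorname{SL}(V)$-module. The dimensions we need are as follows, with $0$ meaning that all cohomology vanishes.
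\begin{equation}\label{eq:bott}
\begin{array}{r|cc}
j & (S_{2,1}Q)(j) & (\bigwedge^3Q)(j)\\ \hline
1 & h^0=175 & h^0=40\\
0 & h^0=40 & h^0=10\\
-1 & 0 & 0\\
-2 & 0 & h^1=1\\
-3 & h^2=5 & 0\\
-4 & 0 & 0\\
-5 & h^3=10 & 0\\
-6 & 0 & h^4=5
\end{array}
\end{equation}
The shifted weights to which Bott's algorithm is applied are $(6,4,2,1,-j)$ and $(5,4,3,1,-j)$.

We also need the following form of the basic theorem on noncommutative rank.

\begin{lemma}[\cite{FR04,IQS17}]\label{lem:nc}
Let $L\subseteq\operatorname{Hom}(U,W)$ be a linear space of maps between finite-dimensional spaces. For a subspace $U'\subseteq U$, put $L(U')=\sum_{\varphi\in L}\varphi(U')$. If $\dim L(U')\ge\dim U'$ for every $U'$, then $L\otimes\Mat_{t\times t}$ contains an injective map $U\otimes\Bbbk^t\to W\otimes\Bbbk^t$ for some $t\ge1$.
\end{lemma}

\begin{lemma}\label{lem:steiner}
For some $t\ge1$ there is a $2t\times9t$ matrix $A$ of linear forms on $\PP$ such that
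\[
A:H^0(G)^{9t}\to H^0(G(1))^{2t}
\]
is surjective for each of the bundles $G=\OO(1)$, $\bigwedge^3Q$, and $S_{2,1}Q$.
\end{lemma}
\begin{proof}
Fix one of the three bundles. Let $U=H^0(G(1))^*\otimes\Bbbk^2$ and $W=H^0(G)^*\otimes\Bbbk^9$. Let $L\subseteq\operatorname{Hom}(U,W)$ consist of the transposes of the maps induced by $2\times9$ matrices of linear forms. The group $\Gamma=\operatorname{SL}(V)\times\GL_2\times\GL_9$ acts irreducibly on $U$ and on $W$, and it preserves $L\ne0$. Hence $L(U)=W$.

The function $\varepsilon(U')=\dim U'-\dim L(U')$ satisfies
\[
\varepsilon(U'+U'')+\varepsilon(U'\cap U'')\ge\varepsilon(U')+\varepsilon(U'').
\]
So the sum of all subspaces maximizing $\varepsilon$ is again a maximizer. It is $\Gamma$-stable, and therefore equals $0$ or $U$. In the three cases,
\[
\varepsilon(U)=2h^0(G(1))-9h^0(G)
\]
is $30-45$, $80-90$, and $350-360$. These numbers are negative, so the maximum of $\varepsilon$ is $\varepsilon(0)=0$.

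Lemma~\ref{lem:nc} now gives a matrix $A$ that works for $G$, for some $t$. Block diagonal matrices give one for every multiple of $t$. Surjectivity is an open condition on $A$, so for a common multiple of the three values of $t$, a general $A$ works for all three bundles.
\end{proof}

\begin{thmmain}
Over every field of characteristic zero, $\brk(\per_5)=16$.
\end{thmmain}
\begin{proof}
The upper bound is \eqref{eq:fischer}, and the lower bound can be checked over the algebraic closure. Take $A$ from Lemma~\ref{lem:steiner}, and write $k=2t$ and $l=9t$. The case $G=\OO(1)$ shows that $A:\OO^l\to\OO(1)^k$ is surjective as a map of sheaves. Its kernel is the dual of a vector bundle $S$, and we have exact sequences
\begin{equation}\label{eq:steiner}
0\to S^*\to\OO^l\to\OO(1)^k\to0,\qquad
0\to\OO(-1)^k\to\OO^l\to S\to0 .
\end{equation}
Lemma~\ref{lem:steiner} and \eqref{eq:bott} give
\begin{equation}\label{eq:vanish}
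H^1(S^*(1))=H^1(S^*\otimes{\textstyle\bigwedge^3}Q)=H^1(S^*\otimes N)=0.
\end{equation}
We apply \eqref{eq:LO} with
\begin{align*}
\EE&=\OO\boxtimes Q\boxtimes{\textstyle\bigwedge^2}Q\boxtimes S^*(1)\boxtimes\OO(1),\\
\EE'&\cong{\textstyle\bigwedge^4}Q\boxtimes{\textstyle\bigwedge^3}Q\boxtimes{\textstyle\bigwedge^2}Q\boxtimes S\boxtimes\OO .
\end{align*}
These bundles have rank $\rho=24(l-k)$. Their restrictions to the diagonal $\PP$ are $E=N\otimes S^*(2)$ and $E'=E^*(5)$.

\medskip\noindent\textbf{Step 1: sections on the diagonal.}
We show that $H^0(\EE)\to H^0(E)$ and $H^0(\EE')\to H^0(E')$ are surjective. By the K\"unneth formula, these are the multiplication maps of sections of the five factors.

Recall that a bundle $F$ is $0$-regular if $H^i(F(-i))=0$ for all $i>0$. Tensoring such an $F$ with the Koszul resolution
\[
\cdots\to{\textstyle\bigwedge^{i-1}}V\otimes\OO(-1)\to{\textstyle\bigwedge^{i}}V\otimes\OO\to{\textstyle\bigwedge^{i}}Q\to0
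\]
shows that $F\otimes\bigwedge^iQ$ is $0$-regular and that $H^0(F)\otimes\bigwedge^iV\to H^0(F\otimes\bigwedge^iQ)$ is surjective. The bundle $S$ is $0$-regular by \eqref{eq:steiner}, so three applications of this fact settle the case of $\EE'$.

For $\EE$, tensor $0\to Q^*\to V^*\otimes\OO\to\OO(1)\to0$ with $S^*(1)$. Since $Q^*(1)\cong\bigwedge^3Q$, the second vanishing in \eqref{eq:vanish} shows that
\[
H^0(S^*(1))\otimes H^0(\OO(1))\to H^0(S^*(2))
\]
is surjective. The bundle $S^*(2)$ is $0$-regular by \eqref{eq:steiner} and the first vanishing in \eqref{eq:vanish}. Applying the same fact to $Q$ and then to $\bigwedge^2Q$ settles the case of $\EE$.

\medskip\noindent\textbf{Step 2: the sixteen points.}
The points $[\delta]$ in \eqref{eq:fischer} form the reduced complete intersection
\[
Z=\{x_1^2=x_2^2=\dots=x_5^2\}\subseteq\PP
\]
of four quadrics. All coefficients in \eqref{eq:fischer} are nonzero. Hence $\beta_{\per_5}$ is pulled back from a perfect pairing between the spaces $H^0(E|_Z)$ and $H^0(E'|_Z)$, each of dimension $16\rho$. Let $\gamma$ and $\gamma'$ be the codimensions of the images of $H^0(E)$ and $H^0(E')$ in these spaces. By Step 1,
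\[
\rank\beta_{\per_5}\ge16\rho-\gamma-\gamma'.
\]
The Koszul resolution of the ideal sheaf $\mathcal I_Z$ gives
\[
\gamma\le h^1(E\otimes\mathcal I_Z)\le\sum_{j=1}^4\binom4jh^j(E(-2j)),
\]
and likewise for $\gamma'$. By Serre duality, $h^j(E'(-2j))=h^{4-j}(E(2j-10))$. Thus
\begin{align*}
\gamma&\le4h^1(E(-2))+6h^2(E(-4))+4h^3(E(-6))+h^4(E(-8)),\\
\gamma'&\le h^0(E(-2))+4h^1(E(-4))+6h^2(E(-6))+4h^3(E(-8)).
\end{align*}

\medskip\noindent\textbf{Step 3: the count.}
From \eqref{eq:steiner} we have exact sequences
\[
0\to E(-2j)\to N(2-2j)^l\to N(3-2j)^k\to0 .
\]
Together with \eqref{eq:bott}, and with \eqref{eq:vanish} when $j=1$, they give
\begin{align*}
h^0(E(-2))&=50l-215k, & h^1(E(-2))&=0,\\
h^1(E(-4))&=l, & h^2(E(-4))&=0,\\
h^2(E(-6))&=0, & h^3(E(-6))&=5k,\\
h^3(E(-8))&=0, & h^4(E(-8))&=5l+10k.
\end{align*}
Hence $\gamma\le5l+30k$ and $\gamma'\le54l-215k$, so that
\begin{equation}\label{eq:count}
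\rank\beta_{\per_5}\ge384(l-k)-59l+185k=325l-199k.
\end{equation}
With $k=2t$ and $l=9t$, the right-hand side is $2527t$, whereas $15\rho=2520t$. By \eqref{eq:LO}, we get $\brk(\per_5)>15$.
\end{proof}

As a check on the count, the choice $S=Q$ has $(k,l)=(1,5)$. The right-hand side of \eqref{eq:count} is then $1426$, which is exactly the rank of the Koszul flattening reported in \cite{HS26}.

Our arguments do not decide the next case of either problem. For $\MM{3,2,m}$ with $m\ge3$, the upper bound of \cite{HK71} is $5m$, and the lower bounds of \cite{Yan26,TPSR26} reach it only for $m\le6$. For the permanent, what remains is the general part of the question of Han and Song.

\begin{question}
Over $\mathbb{C}$, is $\rk(\MM{3,2,m})=5m$ for every $m\ge7$? Is $\brk(\per_n)=2^{n-1}$ for every $n\ge6$?
\end{question}

\end{document}
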